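# A lattice-point proof of the four-periodic polydisk staircase

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farley, Holm, Magill, Schroder, Wang, Weiler and Zabelina proved that the ellipsoid embedding function of the polydisk $P(1,(6+5\sqrt{30})/12)$ has a four-periodic infinite staircase. We deduce their theorem from the standard ECH embedding criterion by a short induction on lattice points. The proof uses no almost toric fibrations, weight expansions or Cremona moves. It also proves their conjectured extension to an infinite family of polydisks.

## 1. Introduction

Let $E(1,z)\subset\mathbb C^2$ be the ellipsoid $\pi|\zeta_1|^2+\pi|\zeta_2|^2/z<1$, and let $P(A,B)$ be the product of two disks of areas $A$ and $B$. For $z,\beta\ge1$, put
$$c_\beta(z)=\inf\{\lambda : E(1,z)\text{ embeds symplectically in }P(\lambda,\lambda\beta)\}.$$
This function has an *infinite staircase* if it has infinitely many nonsmooth points. An *outer corner* is a nonsmooth point near which it is concave. The nonsmooth points of an infinite staircase have a unique limit point, denoted $\operatorname{acc}(\beta)$ [CHMP, Thm. 1.13].

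**Theorem.** *Let $\beta=(6+5\sqrt{30})/12$, and define continued fractions*
$$z_0=7,\qquad z_1=\tfrac{155}{19}=[8,6,3],\qquad z_{k+2}=[8,6,4,2,z_k].$$
*The sequence $z_k$ is strictly increasing, and $c_\beta$ has an outer corner at every $z_k$. Thus $c_\beta$ has an infinite staircase, which is four-periodic with*
$$\operatorname{acc}(\beta)=[\{8,6,4,2\}^\infty]=\frac{54+11\sqrt{30}}{14}.$$

This is [F+, Thm. 1.1.1], both parts. As in [F+, §3.1], four-periodicity refers to the recursion for the outer corners $z_k$, and not to the smaller steps between them.

### Previous work

McDuff and Schlenk [MSch] found the first infinite staircase, for the ball. Frenkel and Müller [FM] found one for $\beta=1$, and Usher [U] found a doubly indexed family with irrational $\beta$.

The proof of the Theorem in [F+] takes its lower bounds from two families of Diophantine classes. For the upper bounds, it follows the nodal rays, edge directions and side lengths of almost toric diagrams through an infinite family of mutation sequences.

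A second route, suggested in [F+, §4.1], is to apply Usher's staircase criterion [U, Thm. 4.4]. One must then prove that the classes are *perfect*, that is, represented by exceptional spheres. Magill [M] recently proved perfectness for the recursively generated polydisk classes. Her proof uses a general calculus of almost toric mutations, together with results of McDuff and Siegel on unicuspidal curves (see [MSie]).

### What is new

The contribution is the proof. We replace perfectness by an elementary counting inequality. One induction (Lemma 1) shows both that this inequality passes from a class to an adjacent class (Lemma 2) and that it produces an outer corner (Lemma 3). Starting from a class for which the inequality is obvious, two applications of Lemma 2 reach any class of the staircase. We also obtain a formula for $c_\beta$ on a two-sided neighbourhood of each $z_k$.

Sections 2–4 contain the whole proof. Section 5 applies the same lemmas to prove [F+, Conj. 1.1.2].

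The numerical data in Sections 4 and 5 come from [F+], but we use none of its lemmas. The notion of adjacency comes from [MMW]. Inequality (4) below is modelled on the Bézout inequality for the semigroup of a cuspidal curve [FLMN, BM], and the first move in Section 3 is modelled on the nodal anticanonical curves used in [MSie]. No such curve is needed here. Lattice-point counts were used for staircases with rational ellipsoid targets in [CK].

## 2. The counting problem

Write $\mathbb N=\{0,1,2,\dots\}$. For $x,y>0$, $s\in\mathbb R$ and $d,e\in\mathbb Z$, put
$$L_{x,y}(s)=\#\{(i,j)\in\mathbb N^2: ix+jy\le s\},\qquad \Pi(d,e)=\#\{(i,j)\in\mathbb N^2: i\le d,\ j\le e\}.$$
So $\Pi(d,e)$ equals $(d+1)(e+1)$ on $\mathbb N^2$ and vanishes elsewhere. In particular,
$$\Pi(d,e)\ge(d+1)(e+1)\quad\text{whenever }\max(d,e)\ge-1.\tag{1}$$

Our symplectic input is the following general criterion [FM, Cor. 1.5], [H2, Cor. 11], with the ECH capacities computed in [H1, Prop. 1.2, Thm. 1.4].

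> Let $N_0\le N_1\le\cdots$ list the numbers $i+jz$, for $(i,j)\in\mathbb N^2$, with multiplicity. Then $E(1,z)$ embeds symplectically in $P(\lambda,\lambda\beta)$ if and only if $N_k\le\min\{\lambda(d+\beta e): d,e\in\mathbb N,\ (d+1)(e+1)\ge k+1\}$ for all $k$.

Since $N_k\le s$ means $L_{1,z}(s)\ge k+1$, the criterion says
$$c_\beta(z)\le\lambda\iff L_{1,z}\big(\lambda(d+\beta e)\big)\ge\Pi(d,e)\ \text{ for all }d,e\in\mathbb N.\tag{2}$$

A **class** is a quadruple $(a,b,p,q)$ of positive integers with
$$\gcd(p,q)=1,\qquad p+q=2(a+b),\qquad pq=2ab+1.$$
These equations give, with the same sign throughout,
$$\tfrac12(p\pm1)(q\pm1)=(a\pm1)(b\pm1).\tag{3}$$
Let $R(m)$ be the number of elements of the semigroup $q\mathbb N+p\mathbb N$ that are at most $m$. Call the class **good** if
$$R(bd+ae)\ge\Pi(d,e)-\Pi(d-a,e-b)\quad\text{for all }d,e\in\mathbb N.\tag{4}$$

**Example.** Every class $(a,1,2a+1,1)$ is good. Its semigroup is $\mathbb N$, so the left side of (4) is $d+1+ae$. The right side counts the lattice points of $[0,d]\times[0,e]$ with $j=0$ or $i<a$. There are $d+1$ of these in the bottom row and at most $a$ in each of the other $e$ rows.

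## 3. Three lemmas

Given $x,y>0$, a **move** is a triple $(u,v,w)$ of one of two kinds:

- $(2,2,\,x+y)$;
- $(a,b,\,\min(px,qy))$, where $(a,b,p,q)$ is a good class.

**Lemma 1 (induction).** *Let $T:\mathbb Z^2\to\mathbb R$ be linear. Suppose that for each $(d,e)\in\mathbb N^2$ there is a move $(u,v,w)$ with*
$$w\le T(u,v)\qquad\text{and}\qquad w\,T(d,e)\ge xy\,(vd+ue).\tag{5}$$
*Then $L_{x,y}(T(d,e))\ge\Pi(d,e)$ for all $(d,e)\in\mathbb Z^2$.*

*Proof.* Write $L=L_{x,y}$. The claim is trivial at $(0,0)$ and outside $\mathbb N^2$. For the remaining $(d,e)$ we use induction on $d+e$. Choose a move satisfying (5), and put $s=T(d,e)$, which is positive by (5). By induction,
$$L(s-w)\ge L(T(d-u,e-v))\ge\Pi(d-u,e-v).$$
It therefore suffices to show that
$$L(s)-L(s-w)\ge\Pi(d,e)-\Pi(d-u,e-v).\tag{6}$$
Let $\Delta$ be the set of points counted by $L(s)$.

*First kind.* The points of $\Delta$ with $i,j\ge1$ number $L(s-x-y)$. So the left side of (6) counts the points of $\Delta$ on the axes. Their number is
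$$\lfloor s/x\rfloor+\lfloor s/y\rfloor+1>\frac{ws}{xy}-1\ge2(d+e)-1,$$
and hence is at least $2(d+e)$. By (1), the right side of (6) is at most $(d+1)(e+1)-(d-1)(e-1)=2(d+e)$.

*Second kind.* If $w=px$, the left side of (6) counts the points of $\Delta$ with $i<p$. If $w=qy$, it counts those with $j<q$. Every element of $q\mathbb N+p\mathbb N$ has a representation $qi+pj$ with $(i,j)\in\mathbb N^2$ and $i<p$, and also one with $j<q$. If the element is at most $bd+ae$, then each of its representations lies in $\Delta$, because
$$w(ix+jy)\le xy(qi+pj)\le xy(bd+ae)\le ws.$$
So the left side of (6) is at least $R(bd+ae)$, and (4) applies. ∎

**Lemma 2 (propagation).** *Let $(a',b',p',q')$ be a good class, and let $(a,b,p,q)$ be a class with*
$$1\le a/b\le a'/b'\qquad\text{and}\qquad ab'+ba'=pq'\le qp'.$$
*Then $(a,b,p,q)$ is good.*

*Proof.* Take $(x,y)=(q,p)$ and
$$T(d,e)=\frac{pq}{2ab}(bd+ae).$$
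The moves $(2,2,p+q)$ and $(a',b',pq')$ both satisfy $w=bu+av\le T(u,v)$. For both, it follows that
$$w\,T(d,e)-xy(vd+ue)=\frac{pq}{2ab}\,(bu-av)(bd-ae).$$
The factor $bu-av$ is nonpositive for the first move and nonnegative for the second. So for each $(d,e)$, one of the two moves satisfies (5). Lemma 1 gives $L_{q,p}(T(d,e))\ge\Pi(d,e)$.

To prove (4), fix $d,e\in\mathbb N$ and put $m=bd+ae$.

Suppose first that $d<a$ and $e<b$. Then $m<2ab$, so $T(d,e)=m+m/(2ab)$ has integer part $m$, and $m<pq$. An integer less than $pq$ has at most one representation $qi+pj$ with $(i,j)\in\mathbb N^2$. Hence $R(m)=L_{q,p}(T(d,e))\ge\Pi(d,e)$.

Now suppose that $d\ge a$ or $e\ge b$. By Sylvester's classical count, $q\mathbb N+p\mathbb N$ omits exactly $\sum_{j=0}^{q-1}\lfloor pj/q\rfloor=(p-1)(q-1)/2$ elements of $\mathbb N$. By (3) and (1),
$$\begin{aligned}R(m)&\ge m+1-(a-1)(b-1)\\&=(d+1)(e+1)-(d-a+1)(e-b+1)\\&\ge\Pi(d,e)-\Pi(d-a,e-b).\qquad∎\end{aligned}$$

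**Lemma 3 (corner).** *Let $(a,b,p,q)$ be a good class, and suppose that $0\le a(a-\beta b)<\beta$. Then for all $z$ near $p/q$,*
$$c_\beta(z)=\frac{\min(p,qz)}{a+\beta b}.$$
*In particular, $c_\beta$ has an outer corner at $p/q$.*

*Proof.* Take $(x,y)=(1,z)$, $w=\min(p,qz)$ and $\lambda=w/(a+\beta b)$.

*Upper bound.* Let $T(d,e)=\lambda(d+\beta e)$, so that $T(a,b)=w$. At $z=p/q$ we have
$$\beta w^2/z=\beta pq=2\beta ab+\beta>a(a+\beta b).$$
By continuity, $w\lambda\ge za/\beta$ for all $z$ near $p/q$. For such $z$ and all $d,e\in\mathbb N$,
$$w\,T(d,e)\ge z(ad/\beta+ae)\ge z(bd+ae).$$
Thus the move $(a,b,w)$ always satisfies (5). Lemma 1 and (2) give $c_\beta(z)\le\lambda$.

*Lower bound.* Let $\lambda'<\lambda$. Every point counted by $L_{1,z}(\lambda'(a+\beta b))$ satisfies
$$i/p+j/q\le(i+jz)/w<1.$$
It therefore lies strictly below the diagonal from $(p,0)$ to $(0,q)$ in the rectangle $[0,p]\times[0,q]$. That diagonal contains exactly two lattice points. By central symmetry and (3), the number of lattice points below it is $\frac12(p+1)(q+1)-1=\Pi(a,b)-1$. So the inequality in (2) fails for $\lambda'$ at $(d,e)=(a,b)$, and $c_\beta(z)>\lambda'$. ∎

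## 4. Proof of the Theorem

Define $C_k=(a_k,b_k,p_k,q_k)$ by
$$C_0=(3,1,7,1),\qquad C_1=(64,23,155,19),\qquad C_{k+1}=22C_k-C_{k-1}.$$
Each coordinate is positive and increases with $k$. We use repeatedly that two solutions of this recurrence coincide if they agree at two consecutive indices.

**Step 1: $p_k/q_k=z_k$.** The map $z\mapsto[8,6,4,2,z]$ is the fractional linear map with matrix
$$M=\begin{pmatrix}457&204\\56&25\end{pmatrix}\in SL_2(\mathbb Z).$$
This matrix sends $(7,1)$ to $(3403,417)=(p_2,q_2)$ and $(155,19)$ to $(74711,9155)=(p_3,q_3)$. So it sends $(p_k,q_k)$ to $(p_{k+2},q_{k+2})$ for every $k$. Hence $\gcd(p_k,q_k)=1$ and $p_k/q_k=z_k$.

The recurrence preserves $p_{k+1}q_k-p_kq_{k+1}=22$, so the $z_k$ increase strictly. Their continued fractions show that the limit is $[\{8,6,4,2\}^\infty]$. This is the positive fixed point $(54+11\sqrt{30})/14$ of the map above. In particular, $z_k<8+\frac16<\frac{41}5$.

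**Step 2: each $C_k$ is a class.** The identity $p_k+q_k=2(a_k+b_k)$ holds for $k=0,1$, and hence for all $k$. For the quadratic identity, use the symmetric bilinear form
$$\langle C,C'\rangle=pq'+qp'-2(ab'+ba').$$
We have $\langle C_0,C_0\rangle=\langle C_1,C_1\rangle=2$ and $\langle C_0,C_1\rangle=22$. By induction,
$$\langle C_k,C_{k+1}\rangle=22\cdot2-22=22,\qquad\langle C_{k+1},C_{k+1}\rangle=22^2\cdot2-2\cdot22\cdot22+2=2.$$
Thus $p_kq_k-2a_kb_k=1$ for all $k$.

**Step 3: the inequality in Lemma 3.** Let $\rho=11-2\sqrt{30}\in(0,1)$, so that $\rho+\rho^{-1}=22$. Since $64-23\beta=(630-115\sqrt{30})/12=(3-\beta)\rho$, we have
$$a_k-\beta b_k=(3-\beta)\rho^k.\tag{7}$$
The recurrence also gives $a_{k+1}-a_k/\rho=(64-3/\rho)\rho^k<0$, so $a_k\rho^k\le a_0=3$. As $9/4<\beta<3$,
$$0<a_k(a_k-\beta b_k)\le3(3-\beta)<\beta.$$

**Step 4: each $C_k$ is good.** By the Example, $C_0$ and $(4,1,9,1)$ are good. Lemma 2, applied with the good class $(4,1,9,1)$, shows that the class $B=(17,6,41,5)$ is good, because
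$$1\le\tfrac{17}6\le4,\qquad 17+6\cdot4=41\le5\cdot9.$$
By (7), the ratios $a_k/b_k$ decrease to $\beta$. So for $k\ge1$,
$$1\le\frac{a_k}{b_k}\le\frac{64}{23}<\frac{17}6,\qquad 6a_k+17b_k=5p_k\le41q_k.$$
Here the equality holds because it holds for $k=0,1$, and the last inequality comes from Step 1. Lemma 2, applied with the good class $B$, shows that $C_k$ is good.

Lemma 3 now gives, for every $k\ge0$,
$$c_\beta(z)=\frac{\min(p_k,q_kz)}{a_k+\beta b_k}\qquad\text{for all $z$ near }z_k.$$
So every $z_k$ is an outer corner. Together with Step 1, this proves the Theorem. ∎

## 5. The conjectured family

The same four steps prove [F+, Conj. 1.1.2]. The Theorem is the case $n=2$.

**Proposition.** *For an integer $n\ge2$, let*
$$\beta=\frac12+\frac{(2n+1)\sqrt{n(n^3+2n^2-1)}}{2n(n+1)}.$$
*Then $c_\beta$ has a strictly increasing sequence of outer corners $z_k$ with $z_{k+2}=[2n+4,2n+2,2n,2n-2,z_k]$. Thus it has a four-periodic infinite staircase with $\operatorname{acc}(\beta)=[\{2n+4,2n+2,2n,2n-2\}^\infty]$.*

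*Proof.* Put $t=(2n-1)(2n+3)+1$ and
$$C_{-1}=(n,-1,-1,2n-1),\qquad C_0=(n+1,1,2n+3,1),\qquad C_{k+1}=tC_k-C_{k-1}.$$
For $k\ge0$, the coordinates are positive and increasing, and we set $z_k=p_k/q_k$.

*Step 1.* The period has matrix $M_1M_2\in SL_2(\mathbb Z)$, where
$$M_1=\begin{pmatrix}(2n+3)^2&2n+4\\2n+2&1\end{pmatrix},\qquad M_2=\begin{pmatrix}(2n-1)^2&2n\\2n-2&1\end{pmatrix}.$$
For the column vectors $h_k=(p_k,q_k)$, $f=(2n-1,1)$ and $g=(-1,2n+3)$, multiplication gives
$$M_2h_{-1}=f,\qquad M_2h_0=tf-g,\qquad M_1f=h_1,\qquad M_1g=h_0.$$
So $M_1M_2h_k=h_{k+2}$ for $k=-1,0$, and hence for all $k$. This gives coprimality and the recursion for $z_k$. Since $p_{k+1}q_k-p_kq_{k+1}=t$, the $z_k$ increase strictly to the stated limit. In particular, $z_k<[2n+4,2n+1]$.

*Step 2.* Both $C_{-1}$ and $C_0$ satisfy $p+q=2(a+b)$ and $\langle C,C\rangle=2$, and $\langle C_{-1},C_0\rangle=t$. As before, $C_k$ is a class for every $k\ge0$.

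*Step 3.* Let $\rho\in(0,1)$ satisfy $\rho+\rho^{-1}=t$. Then
$$\beta=\frac12+\frac{2n+1}2\sqrt{\frac{t-2}{t+2}}=\frac{n+1-n\rho}{1+\rho}.$$
Checking $k=-1,0$ gives $a_k-\beta b_k=\delta\rho^k$, where $\delta=(2n+1)\rho/(1+\rho)<(2n+1)/t$. Since $a_0<a_{-1}/\rho$, we get $a_k\rho^k\le n+1$ for $k\ge0$, as before. Hence
$$0<a_k(a_k-\beta b_k)<(n+1)(2n+1)/t<1<\beta.$$

*Step 4.* The class $C_0$ is good by the Example. The class
$$B=(a',b',p',q')=(2n^2+4n+1,\ 2n+2,\ 4n^2+10n+5,\ 2n+1)$$
has $p'/q'=[2n+4,2n+1]$ and $a'+(n+2)b'=p'$. It is therefore good, by Lemma 2 applied with the good class $(n+2,1,2n+5,1)$.

The identity $a_kb'+b_ka'=p_kq'$ holds for $k=-1,0$, and hence for all $k$. Step 1 gives $p_kq'\le q_kp'$. For $k\ge1$, Step 3 gives
$$1\le\frac{a_k}{b_k}\le\frac{a_1}{b_1}=n+1-\frac{2n+1}{t+1}<n+1-\frac1{2n+2}=\frac{a'}{b'}.$$
So every $C_k$ with $k\ge1$ is good by Lemma 2, and Lemma 3 finishes the proof. ∎
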